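\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

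\begin{document}

\title{A Helly theorem for nonlinear multiview varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiview variety of any number of pinhole cameras is cut out by constraints that involve a bounded number of views. We prove that this remains true, set-theoretically, for nonlinear cameras with arbitrary base loci and in arbitrary position. For cameras of degree at most $\delta$ on $\PP^r$, $r\ge2$, the number of views needed in the worst case is $\exp(\Theta(\delta^r))$. More generally, every irreducible multiprojective variety is cut out by equations whose degrees and number of factors are bounded in terms of its dimension and its largest multidegree. We also prove a version for real cameras and noisy images, and we show that the scheme-theoretic statement fails for quadratic cameras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
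\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation.}
A \emph{camera} of degree at most $\delta$ is a rational map $\GG_i:\PP^r\dashrightarrow\PP^{m_i}$ given by forms of degree at most $\delta$. The \emph{nonlinear multiview variety} $Y\subset\PP^{m_1}\times\cdots\times\PP^{m_p}$ of $p$ cameras is the closure of the image of $(\GG_1,\ldots,\GG_p)$. For pinhole cameras $\PP^3\dashrightarrow\PP^2$, the variety $Y$ is defined by bifocal, trifocal and quadrifocal constraints, however large $p$ is, see \cite{AST,APT}. Much of multiview geometry rests on this fact.

Cid-Ruiz, Clarke and Mohammadi \cite{CCM} began the systematic study of the nonlinear case. They observed that the methods which give the equations in the linear case do not carry over, and they computed multidegrees instead. The basic question about the equations was left untouched: \emph{can membership in $Y$ be tested on a bounded number of views at a time, and how many are needed?} We answer this question, and we show that the multidegrees control the answer.

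\smallskip
\noindent\textbf{Previous Work.}
If all multidegrees of an irreducible variety of dimension $r$ are $0$ or $1$, then by a theorem of Brion its ideal is Cartwright--Sturmfels, see \cite{Brion,CDG}. It follows that the ideal is generated by equations in at most $r+1$ factors. This covers linear cameras. Beyond the linear case, set-theoretic descriptions are known for particular models: congruence cameras with pairwise disjoint focal loci \cite[Theorem 5.1]{PST}, and pinhole pictures of lines \cite{BRST} and of conics \cite{RS}. The survey \cite{KK} notes that the theory is largely undeveloped for rolling shutter and pushbroom cameras.

For cameras without base points the question is easy. One asks whether certain forms of degree $\delta$ have a common zero, and $\binom{r+\delta}{r}$ views suffice by linear algebra. This is the Helly theorem for hypersurfaces, see \cite{Motzkin,DF}. The difficulty comes from the points of $Y$ that arise only as limits at the base locus.

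Two other finiteness theorems are close in spirit. Draisma, Eggermont, Farooq and Meier \cite{DEFM} treat image closures of morphisms that are equivariant for the infinite symmetric group. Our maps are only rational, and a fixed arrangement of cameras has no such symmetry. Domokos and Szab\'o \cite{DS} show, in characteristic zero, that equality of orbits in a product of $G$-varieties is detected on boundedly many factors.

\smallskip
\noindent\textbf{Main Results.}
The \emph{view number} $h(Y)$ is the least $h$ such that $Y$ is the zero set of equations involving at most $h$ factors each. Let $h(r,\delta)$ be its supremum over all arrangements of any number of cameras of degree at most $\delta$ on $\PP^r$.

Our first main result says that $h(r,\delta)$ is finite and determines its growth. By Theorems \ref{thm:upper} and \ref{thm:lower},
\[
2^{\frac14\lfloor\delta/6r\rfloor^r}\;\le\;h(r,\delta)\;\le\;\exp\big(r^2\delta^r+r\delta\big).
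\]
The upper bound always holds, and the lower bound holds for $r\ge2$ and $\delta\ge12r$. Thus $\log h(r,\delta)$ has exact order $\delta^r$ for each $r\ge2$. Base points turn the polynomial bound $\binom{r+\delta}{r}$ into an exponential one.

Our second main result, Theorem \ref{thm:general}, needs no parametrization. If $Y$ is any irreducible multiprojective variety of dimension $r$ with all multidegrees at most $D$, then
\[
h(Y)\;\le\;\exp\big(C_r\,D\log^3(2D)\big).
\]
For $r\ge2$ the exponent is optimal up to the logarithmic factor. Neither result can be made scheme-theoretic. Proposition \ref{prop:scheme} shows that all $p$ factors may then be needed, already for $\delta=2$ and for $D=2$.

Our third main result, Theorem \ref{thm:real}, concerns real cameras and noisy images. It says that the optimal reprojection error for all the views is at most a constant times the largest such error for a bounded number of views. Over $\CC$, it implies that a bounded power of the ideal sheaf of $Y$ is integral over the constraints in boundedly many views.

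\smallskip
\noindent\textbf{Outline.}
Section \ref{sec:prelim} collects notation and a weighted B\'ezout inequality. In Section \ref{sec:tool}, we prove a Helly theorem for inequalities between orders of vanishing, and we deduce the upper bound for $h(r,\delta)$. Section \ref{sec:general} treats varieties with bounded multidegrees. The extremal examples are in Section \ref{sec:sharp}, and real cameras are studied in Section \ref{sec:real}. Section \ref{sec:app} gives some consequences and open questions.

\section{Notations and preliminaries}\label{sec:prelim}

Except in Section \ref{sec:real}, we work over an algebraically closed field $\kk$ of any characteristic. We write $\ord$ for the $t$-adic valuation, with $\ord 0=\infty$.

\subsection{View numbers and multidegrees}

\begin{setup}\label{setup:Y}
Let $Y\subset\PP:=\PP^{m_1}\times\cdots\times\PP^{m_p}$ be an irreducible closed subvariety of dimension $r\ge1$, with ideal $J$ and function field $K$. Let $H_i$ be the hyperplane class of the $i$-th factor. The multidegrees of $Y$ are the intersection numbers $H_{i_1}\cdots H_{i_r}$ on $Y$, and $D(Y)$ denotes the largest one. For $A\subset\{1,\ldots,p\}$, we write $y_A$ and $Y_A$ for the projections of $y\in\PP$ and of $Y$ to the factors in $A$.
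\end{setup}

\begin{definition}
The \emph{view number} $h(Y)$ is the least $h\ge1$ with the following property: if $y\in\PP$ and $y_A\in Y_A$ for all $A$ with $|A|\le h$, then $y\in Y$.
\end{definition}

Let $J_h\subset J$ be generated by the ideals of the $Y_A$ with $|A|\le h$. Then $h(Y)\le h$ means that $Y$ is the zero set of $J_h$ in $\PP$. Neither $h(Y)$ nor $D(Y)$ changes when $\kk$ is enlarged.

\begin{notation}\label{not:u}
Suppose that $y_{\{i\}}\in Y_{\{i\}}$ for all $i$. We choose coordinates in which every $y_i$ equals $(1:0:\cdots:0)$. The standard affine coordinates centered at $y$ are denoted by $u_\alpha$, where $\alpha=(i,j)$ and $1\le j\le m_i$. They define rational functions on $Y$ which generate $K$. We say that $\alpha$ \emph{belongs to} $A$ if $i\in A$.
\end{notation}

We shall often use the following observation. Suppose that a point of $Y$ over an algebraic extension of $\kk((t))$ has $\ord u_\alpha>0$ for all $\alpha$ belonging to $A$. Then every affine equation of $Y_A$ has zero constant term, so $y_A\in Y_A$.

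A nonzero finite-dimensional subspace $V\subset K$ defines a morphism to projective space on a suitable projective model of $K$. Let $H_V$ be the pullback of the hyperplane class, and put $T_u:=H_{\langle1,u\rangle}$. These classes are nef, and their intersection numbers do not depend on the model. The following facts are standard, see e.g.\ \cite{KKh}.
\begin{enumerate}
\item[(F1)] $H_{VV'}=H_V+H_{V'}$ and $T_u^2=0$.
\item[(F2)] If $V\subset V'$, then $H_{V'}-H_V$ is effective. So replacing $H_V$ by $H_{V'}$ in a product of $r$ nef classes does not decrease it.
\item[(F3)] If $V$ defines a generically finite map, then the image has degree at most $H_V^r$. Since the image is nondegenerate, $\dim V\le H_V^r+r$.
\end{enumerate}
By (F2), any product of $r$ classes among the $H_i$ and the $T_{u_\alpha}$ is at most $D(Y)$.

\subsection{A weighted B\'ezout inequality}

Give the coordinates of $\Af^M$ positive integer weights $w_1\le\cdots\le w_M$. A \emph{cutting tree of degree $\Delta$} is a rooted tree whose nodes are labeled by irreducible closed subsets of $\Af^M$, as follows. The root is $\Af^M$. The children of a node $Z$ are the irreducible components of $Z\cap V(P_Z)$, where $P_Z$ is a polynomial of weighted degree at most $\Delta$ that does not vanish identically on $Z$. The next lemma is a weighted form of the affine B\'ezout inequality of \cite{Heintz}.

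\begin{lemma}\label{lem:bezout}
A cutting tree of degree $\Delta$ has at most $\sum_{s=0}^M\Delta^s/(w_1\cdots w_s)$ nodes.
\end{lemma}

\begin{proof}
Let $\kk[Z]_{\le m}$ be the image in $\kk[Z]$ of the polynomials of weighted degree at most $m$. The graded domain $S(Z)=\bigoplus_m\kk[Z]_{\le m}$ has dimension $\dim Z+1$ and multiplicity
\[
e(Z)=\lim_{\tau\to1^-}(1-\tau)^{\dim Z+1}\sum_m\dim_\kk\big(\kk[Z]_{\le m}\big)\,\tau^m .
\]
Regard $P_Z$ as an element of $S(Z)$ of degree $\Delta$. The rings $S(Z')$ of the children $Z'$ are quotients of $S(Z)/(P_Z)$ by distinct primes of maximal dimension. Additivity of multiplicities gives $\sum_{Z'}e(Z')\le\Delta\, e(Z)$. As $e(\Af^M)=1/(w_1\cdots w_M)$, the multiplicities of the nodes of depth $s$ add up to at most $\Delta^s/(w_1\cdots w_M)$.

A node $Z$ of depth $s$ has dimension $M-s$, so some $M-s$ coordinates are algebraically independent on it. Counting monomials in these coordinates gives $e(Z)\ge1/(w_{s+1}\cdots w_M)$. Hence there are at most $\Delta^s/(w_1\cdots w_s)$ nodes of depth $s$.
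\end{proof}

\section{Our main tool: order conditions on arcs}\label{sec:tool}

A point lies in the closure of an image when it is the limit along an arc, and this is expressed by strict inequalities between orders of vanishing. We first prove a Helly theorem for such inequalities. We then show that a bounded number of terms of the arc is enough.

\subsection{A Helly theorem for order conditions}

\begin{definition}
Let $F$ be a field. An \emph{order condition} on $F^M$ consists of polynomials $g,f_1,\ldots,f_s\in F[c_1,\ldots,c_M][t]$ and a \emph{level} $\ell\in\NN\cup\{\infty\}$. It holds at $c\in F^M$ if
\[
\min_j\ord f_j(c)<\ord g(c)\qquad\text{and}\qquad\min_j\ord f_j(c)\le\ell .
\]
Its \emph{tests} are the constant $1$ and the coefficients of $t^b$ in $g$ for $b\le\ell$.
\end{definition}

In general an order condition is neither open nor closed. What we use instead is the following dichotomy.

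\begin{lemma}\label{lem:dichotomy}
Let $Z\subset F^M$ be a subset that is irreducible in the induced Zariski topology. For any order condition, one of the following holds:
\begin{enumerate}
\item[(i)] The condition holds on a nonempty open subset of $Z$.
\item[(ii)] Some test is not identically zero on $Z$, but vanishes at every point of $Z$ where the condition holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the least values on $Z$ of $\min_j\ord f_j$ and of $\ord g$. If $a=\infty$ or $a>\ell$, then the condition holds nowhere on $Z$, and the test $1$ satisfies (ii). Otherwise the value $a$ is attained on a nonempty open subset of $Z$. If $b>a$, the condition holds on this subset. If $b\le a$, every solution in $Z$ has $\ord g>a\ge b$, so the coefficient of $t^b$ in $g$ satisfies (ii).
\end{proof}

\begin{proposition}\label{prop:helly}
Let $\mathcal C$ be a family of order conditions on $\Af^M$ whose tests have weighted degree at most $\Delta$. Assume that $\mathcal C$ is finite, or that $\mathcal C$ is countable and $\kk$ is uncountable. If every subfamily with at most $\sum_{s=0}^M\Delta^s/(w_1\cdots w_s)$ members has a common solution, then so does $\mathcal C$.
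\end{proposition}

\begin{proof}
Suppose that $\mathcal C$ has no common solution, and let $Z\subset\Af^M$ be irreducible and closed. If every member of $\mathcal C$ satisfied Lemma \ref{lem:dichotomy}(i), the resulting open subsets of $Z$ would have a common point. So we may choose a condition $\mathcal C_Z\in\mathcal C$ and a test $P_Z$ as in Lemma \ref{lem:dichotomy}(ii). Starting from $\Af^M$, these tests define a cutting tree of degree $\Delta$.

Consider the conditions $\mathcal C_Z$ at the nodes of this tree. If a common solution of them lies in a node $Z$, then it lies in $V(P_Z)$, and hence in a child of $Z$. The tree is finite, so there is no common solution. By Lemma \ref{lem:bezout}, this contradicts the hypothesis.
\end{proof}

\subsection{Curves of small degree through a point}

The idea of bounding an order of approximation by the degree of a curve is due to Lehmkuhl and Lickteig \cite{LL}. Cutting $Y$ with general hyperplanes through a point would give a degree that grows with $p$. We avoid this by using only $r$ coordinates, chosen on the tangent cone.

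\begin{lemma}\label{lem:curve}
Assume Setup \ref{setup:Y}. Let $y\in Y$ and let $U\subset Y$ be a dense open subset. There is an irreducible curve $C\subset Y$ which passes through $y$, meets $U$, and satisfies
\[
H_i\cdot C\;\le\;r\max_{i_1,\ldots,i_{r-1}}H_iH_{i_1}\cdots H_{i_{r-1}}\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
For $r=1$ take $C=Y$, so let $r\ge2$. Let $E$ be a component of the exceptional divisor of the blow-up $\widetilde Y$ of $Y$ at $y$. It has dimension $r-1$ and lies in the projective space with homogeneous coordinates $u_\alpha$. So there are coordinates $u_1,\ldots,u_r$ among the $u_\alpha$ such that $u_1\neq0$ on $E$ and $u_2/u_1,\ldots,u_r/u_1$ are algebraically independent on $E$. On the chart $\widetilde Y_1$ of the blow-up corresponding to $u_1$, these ratios define a morphism $\phi:\widetilde Y_1\to\Af^{r-1}$ whose restriction to $E\cap\widetilde Y_1$ is dominant.

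Let $Y'\to\widetilde Y$ be a projective model on which all $u_l$ and $u_l/u_1$ are morphisms to $\PP^1$. Shrink $U$ so that $y\notin U$ and $Y'\to Y$ is an isomorphism over $U$. A general fiber of $\phi$ has pure dimension one and meets $E$. It has only finitely many points outside $U$, because $\dim(\widetilde Y_1\setminus U)\le r-1$. Take a component of this fiber that meets $E$, and let $C$ be the closure of its image in $Y$. Then $C$ contains $y$ and meets $U$.

The strict transform of $C$ is a component of a general fiber of $Y'\to(\PP^1)^{r-1}$. Since $\langle u_1,u_l\rangle\subset\langle1,u_1\rangle\langle1,u_l\rangle$, we obtain
\[
H_i\cdot C\;\le\;H_i\prod_{l=2}^rH_{\langle u_1,u_l\rangle}\;\le\;H_i\prod_{l=2}^r(T_{u_1}+T_{u_l}).
\]
As $T_{u_1}^2=0$, only $r$ terms of the last product survive. Each is bounded by (F2).
\end{proof}

\subsection{The view number of a nonlinear multiview variety}

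\begin{setup}\label{setup:cam}
Let $r,\delta\ge1$. For $1\le i\le p$, let $\GG_i=(f_{i,0}:\cdots:f_{i,m_i}):\PP^r\dashrightarrow\PP^{m_i}$ be given by forms of a common degree $\delta_i\le\delta$, not all zero. Let $Y\subset\PP$ and $\Gamma\subset\PP^r\times\PP$ be the closures of the image and of the graph of $\GG=(\GG_1,\ldots,\GG_p)$. We do not assume that $\GG$ is generically finite.
\end{setup}

\begin{theorem}\label{thm:upper}
Assume Setup \ref{setup:cam}. Then $h(Y)\le\exp(r^2\delta^r+r\delta)$.
\end{theorem}

\begin{proof}
Put $L=r\delta^r$ and $N=e^{r(L+\delta)}$. Let $y\in\PP$ satisfy $y_A\in Y_A$ whenever $|A|\le N$. Choose coordinates as in Notation \ref{not:u}. Then $f_{i,0}\ne0$ for all $i$.

For each such $A$, pick $(x^A,y^A)\in\Gamma$ with $y^A_i=y_i$ for $i\in A$. Let $H_0$ be the hyperplane class of $\PP^r$. By (F2), the multidegrees of $\Gamma$ that involve $H_0$ are at most $\delta^{r-1}$. Lemma \ref{lem:curve} gives a curve $C_A\subset\Gamma$ through $(x^A,y^A)$ on which no $f_{i,0}$ vanishes identically, with $H_0\cdot C_A\le r\delta^{r-1}$. Therefore each $f_{i,0}$ has at most $L$ zeros on the normalization of $C_A$, counted with multiplicity.

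Dehomogenize on a chart $\Af^r\subset\PP^r$ containing the finitely many points $x^A$. A branch of $C_A$ at $(x^A,y^A)$ gives an arc $\gamma\in\kk[[t]]^r$ such that
\begin{equation}\label{eq:cond}
\ord f_{i,0}(\gamma)<\ord f_{i,j}(\gamma)\qquad\text{and}\qquad\ord f_{i,0}(\gamma)\le L
\end{equation}
for all $i\in A$ and $j\ge1$. These inequalities depend only on $\gamma$ modulo $t^{L+1}$. We regard them as order conditions of level $L$ on the affine space of polynomial arcs
\[
\gamma=\Big(\sum_{m=0}^Lc_{1,m}t^m,\;\ldots,\;\sum_{m=0}^Lc_{r,m}t^m\Big).
\]
We have shown that every set of at most $N$ of them has a common solution.

Give $c_{l,m}$ the weight $m+1$. A monomial of a test is a product of at most $\delta$ variables whose second indices add up to at most $L$. So the tests have weighted degree at most $\Delta=L+\delta$. Each of the weights $1,\ldots,L+1$ occurs $r$ times. Hence the product of the $s$ smallest weights has the form $a_1!\cdots a_r!$ with $a_1+\cdots+a_r=s$, and
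\[
\sum_s\frac{\Delta^s}{w_1\cdots w_s}\;\le\;\Big(\sum_{a\ge0}\frac{\Delta^a}{a!}\Big)^r\;=\;N.
\]
By Proposition \ref{prop:helly}, a single arc $\gamma$ satisfies \eqref{eq:cond} for all $i$ and all $j\ge1$. Then $\GG(\gamma)$ is a $\kk((t))$-point of $Y$ at which every $u_\alpha$ has positive order. Thus $y\in Y$.
\end{proof}

\section{Varieties with bounded multidegrees}\label{sec:general}

We now remove the parametrization. We first write $Y$ as the image of an affine variety $X\subset\Af^n$ under multilinear cameras, where $n$ is logarithmic in the multidegrees. The variety $X$ may be singular, and its jets need not lift to arcs. So we work with arcs in $\Af^n$ and express closeness to $X$ by further order conditions.

\begin{setup}\label{setup:D}
Assume Setup \ref{setup:Y} with $D(Y)\le D$. Let $\nu$ be the largest integer with $2^\nu\le(\nu+r)^rD+r$. Note that $\nu=O(\log(2D))$ for fixed $r$. Let $\Omega$ be an algebraic closure of $\kk((t))$ and $\fn=\{a\in\Omega\mid\ord a>0\}$.
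\end{setup}

We call a polynomial \emph{multilinear} if it has degree at most one in each variable.

\begin{lemma}\label{lem:multilinear}
There are $n\le\nu$ functions $x_1,\ldots,x_n$ among the $u_\alpha$ such that every $u_\alpha$ equals $g_\alpha(x)/f_\alpha(x)$ in $K$, with $f_\alpha,g_\alpha$ multilinear and $f_\alpha(x)\neq0$.
\end{lemma}

\begin{proof}
Consider sequences $x_1,\ldots,x_n$ among the $u_\alpha$ whose $2^n$ squarefree monomials are linearly independent in $K$. Let $W$ be the span of these monomials. Let $W'$ be the product of $W$ with the spaces $\langle1,u\rangle$, where $u$ runs over a transcendence basis of $K$ chosen among the $u_\alpha$. By (F1)--(F3),
\[
2^n\le\dim W'\le H_{W'}^r+r\le(n+r)^rD+r,
\]
so $n\le\nu$. Take a longest such sequence. For every $\alpha$ there is then a nontrivial relation $g_\alpha(x)=u_\alpha f_\alpha(x)$ with $f_\alpha,g_\alpha$ multilinear. The independence of the monomials forces $f_\alpha(x)\ne0$.
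\end{proof}

\begin{lemma}\label{lem:near}
Let $X\subset\Af^n$ be an irreducible closed subvariety of dimension $r$, and let $L\in\NN$. On the space of $\gamma\in\kk[t]^n$ of degree at most $L$, there are countably many order conditions, with tests of degree at most $\deg X$, whose common solutions are the $\gamma$ such that $\gamma+t^L\fn^{\oplus n}$ meets $X(\Omega)$.
\end{lemma}

\begin{proof}
If $n=r$, no condition is needed. Otherwise, let $\Pi$ be a countable Zariski dense set of linear surjections $\pi:\Af^n\to\Af^{r+1}$ that are finite on $X$. Each $\pi(X)$ is a hypersurface $V(Q_\pi)$ with $\deg Q_\pi\le\deg X$. Expand
\[
Q_\pi\big(\pi(\gamma)+t^Lw\big)=\sum_{\beta\in\NN^{r+1}}Q_{\pi,\beta}(\gamma)\,w^\beta ,
\]
and impose the condition $\min_{\beta\ne0}\ord Q_{\pi,\beta}(\gamma)<\ord Q_{\pi,0}(\gamma)$, with level $\infty$. It holds if and only if the displayed polynomial has a zero $w\in\fn^{\oplus(r+1)}$. Indeed, such a zero clearly gives the inequality. For the converse, restrict to a general line through the origin defined over $\kk$ and use the Newton polygon. In particular, all the conditions hold when $\gamma+t^L\fn^{\oplus n}$ meets $X(\Omega)$.

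Now suppose that $\gamma$ satisfies all the conditions. Let $X_0\subset\PP^n$ be the special fiber of the closure of $t^{-L}(X_{\kk((t))}-\gamma)$ in $\PP^n_{\kk[[t]]}$. It has dimension $r$. So $r+1$ general hyperplanes through the origin $o\in\Af^n$ have no common point on $X_0\setminus\{o\}$. Choose $\pi\in\Pi$ whose components define such hyperplanes.

The condition for $\pi$ gives $\xi\in X(\Omega)$ such that $\xi'=t^{-L}(\xi-\gamma)$ satisfies $\pi(\xi')\in\fn^{\oplus(r+1)}$. The reduction of $(1:\xi')\in\PP^n(\Omega)$ lies on $X_0$ and on the $r+1$ hyperplanes, so it equals $o$. This means that $\xi'\in\fn^{\oplus n}$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume Setup \ref{setup:D}. Then
\[
h(Y)\;\le\;2\,(2\nu^rD)^{\nu(\nu rD+1)}\;\le\;\exp\big(C_r\,D\log^3(2D)\big),
\]
where $C_r$ depends only on $r$.
\end{theorem}

\begin{proof}
We may assume that $\kk$ is uncountable. Let $N$ be the middle term, and let $y\in\PP$ satisfy $y_A\in Y_A$ whenever $|A|\le N$. Choose $x_l$, $f_\alpha$, $g_\alpha$ as in Lemma \ref{lem:multilinear}, and put $L=nrD$.

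Let $U\subset Y$ be a dense open set on which all $u_\alpha$ are regular and no $f_\alpha(x)$ vanishes. For each $A$ with $|A|\le N$, Lemma \ref{lem:curve} gives a curve $C_A$ which meets $U$, passes through a point of $Y$ lying over $y_A$, and has $H_i\cdot C_A\le rD$ for all $i$. Let $P_A$ be a preimage of that point in the normalization of $C_A$.

Choose $b_l\in\kk$ different from the finitely many values $x_l(P_A)\in\PP^1$. Then $z_l=1/(x_l-b_l)$ is regular at every $P_A$. The functions
\[
F_\alpha(z)=z_1\cdots z_n\,f_\alpha(x)\qquad\text{and}\qquad G_\alpha(z)=z_1\cdots z_n\,g_\alpha(x)
\]
are multilinear polynomials in $z$, and $u_\alpha=G_\alpha(z)/F_\alpha(z)$. Let $X\subset\Af^n$ be the closure of the image of $z:Y\dashrightarrow\Af^n$. It is birational to $Y$, and $\deg X\le(T_{x_1}+\cdots+T_{x_n})^r\le n^rD$.

On the space of $\gamma\in\kk[t]^n$ of degree at most $L$, consider the conditions of Lemma \ref{lem:near} together with
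\begin{equation}\label{eq:cond2}
\ord F_\alpha(\gamma)<\ord G_\alpha(\gamma),\qquad\ord F_\alpha(\gamma)\le L .
\end{equation}
We claim that every set of at most $N$ of these has a common solution. The branch of $C_A$ at $P_A$ gives an arc $\zeta\in X(\kk[[t]])$. Each $z_l$ has at most $rD$ poles on the normalization of $C_A$, so the nonzero function $F_\alpha(z)$ has at most $L$ zeros there. Hence $\zeta$ satisfies \eqref{eq:cond2} for all $\alpha$ belonging to $A$. Its truncation modulo $t^{L+1}$ does so too, and it satisfies all the conditions of Lemma \ref{lem:near}. This proves the claim.

Give all coordinates weight one. The tests have degree at most $\Delta=2\nu^rD$, and the space of arcs has dimension $M=n(L+1)\le\nu(\nu rD+1)$. Since $\sum_{s\le M}\Delta^s\le N$, Proposition \ref{prop:helly} gives a common solution $\gamma$ of all the conditions.

By Lemma \ref{lem:near}, some $\xi\in X(\Omega)$ has $\ord(\xi_l-\gamma_l)>L$ for all $l$. Then $\xi$ also satisfies \eqref{eq:cond2} for all $\alpha$. So the rational map $X\dashrightarrow Y$ is defined at $\xi$, and every $u_\alpha$ has positive order at the image of $\xi$. Therefore $y\in Y$.
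\end{proof}

\begin{corollary}\label{cor:degree}
Assume Setup \ref{setup:D} and let $h=h(Y)$. Then $Y$ is the zero set of equations of total degree at most $h^{r+1}D$. This number is bounded in terms of $r$ and $D$ alone.
\end{corollary}

\begin{proof}
Let $s=\dim Y_A$, and choose among the $u_\alpha$ a transcendence basis $u_1,\ldots,u_{r-s}$ of $K$ over the function field of $Y_A$. By the projection formula, the Segre embedding of $Y_A$ has degree at most
\begin{equation}\label{eq:segre}
\Big(\sum_{i\in A}H_i\Big)^sT_{u_1}\cdots T_{u_{r-s}}\le|A|^rD .
\end{equation}
A projective variety of degree $d$ is the zero set of forms of degree $d$, and the result follows.
\end{proof}

\begin{remark}
Irreducibility cannot be weakened to connectedness. Let $e_1,\ldots,e_p$ be the standard basis of $\Af^p\subset(\PP^1)^p$. The closures of the lines $e_i+\kk e_{i+1}$ and $\kk e_i+e_{i+1}$, for $1\le i<p$, form a connected curve with multidegrees at most $2$. It contains every $e_i$ and misses the origin, so its view number is $p$.
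\end{remark}

\section{Certain extremal families of cameras}\label{sec:sharp}

\subsection{Exponentially many views can be necessary}

Polynomials of degree $\delta$ can isolate jets of arcs of length proportional to $\delta^r$. We arrange such jets in a binary tree, modeled on the valuative tree of \cite{FJ}. The cameras will force an arc to move down this tree, while forbidding each of the leaves.

\begin{theorem}\label{thm:lower}
Let $r\ge2$, $\delta\ge12r$ and $q=\lfloor\delta/6r\rfloor$. There are cameras $\PP^r\dashrightarrow\PP^1$ of degree at most $\delta$ whose multiview variety $Y$ has dimension $r$ and satisfies
\[
h(Y)\;\ge\;2^{\,q^r-q^{r-1}-1}\;\ge\;2^{\,q^r/4}.
\]
\end{theorem}

\begin{proof}
\emph{The tree.} We work on $\Af^r$ with coordinates $x_1,\ldots,x_r$. Consider the $2^{q^r-q^{r-1}-1}$ arcs $a=(a_1,\ldots,a_r)$ given by
\[
a_j=t^{q^{j-1}}\quad(j<r),\qquad a_r=t^{q^{r-1}}+\sum_{q^{r-1}<m<q^r}\epsilon_mt^m,\qquad\epsilon_m\in\{0,1\}.
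\]
For $0\le n\le q^r$, the vertices of depth $n$ are the classes of these arcs modulo $t^n$. The parent $w^-$ of a vertex $w$ is obtained by truncation. Every vertex has at most two children, there is one vertex of depth $1$, and the leaves correspond to the arcs. To the class $w$ of $a$ modulo $t^n$ we attach the ideal
\[
\fa_w=\big(x_1^n,\;x_2-a_2(x_1),\;\ldots,\;x_r-a_r(x_1)\big)=\ker\big(\kk[x]\xrightarrow{\,a\,}\kk[t]/(t^n)\big).
\]

This ideal is generated in degrees at most $d:=r(q-1)+1$. Indeed, the monomials with all exponents less than $q$ have orders $0,1,\ldots,q^r-1$ along $a$, so they span $\kk[x]/\fa_w$. Let $\fa'$ be generated by the elements of $\fa_w$ of degree at most $d$. Modulo $\fa'$, every monomial of degree $d$, and hence every polynomial, is congruent to a polynomial of degree less than $d$. Thus $\fa'=\fa_w$.

\emph{The cameras.} Let $w$ be a vertex of positive depth with $c_w$ children. Let $f_w$ be a general element of $\fa_w$ of degree at most $d$. Along each of our finitely many arcs, $f_w$ has the same order as the ideal $\fa_w$. Put
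\[
\fb_w=x_1\,\fa_{w^-}^2\prod_{w'\text{ child of }w}\fa_{w'}^2 ,
\]
and choose finitely many generators of $\fb_w$ of degree at most $6d+1\le6rq\le\delta$. Our cameras are the homogenizations of
\[
(1:x_1),\qquad(x_1:x_j)\quad(2\le j\le r),\qquad\big(f_w^{2c_w+2}:g\big),
\]
where $w$ runs over the vertices of positive depth and $g$ over the chosen generators of $\fb_w$. The first $r$ cameras show that $\dim Y=r$. Let $y=((1:0),\ldots,(1:0))$.

\emph{Arcs and the tree.} Let $\gamma$ be an arc, and write $v$ for the order along $\gamma$ of a polynomial or an ideal. Suppose that
\begin{equation}\label{eq:base}
0<\tau:=v(x_1)<v(x_j)\qquad\text{for }2\le j\le r.
\end{equation}
Define $\psi_w=(v(\fa_w)-v(\fa_{w^-}))/\tau$. If $w$ is the class of $a$ modulo $t^n$ and $\sigma=\min_{j\ge2}v(x_j-a_j(x_1))/\tau$, then
\[
\psi_w=\min(n,\sigma)-\min(n-1,\sigma).
\]
Thus $0\le\psi_w\le1$, the vertex of depth $1$ has $\psi_w=1$, and $\psi_w=1$ whenever a child $w'$ of $w$ has $\psi_{w'}>0$. Moreover, at most one of two siblings has positive $\psi$. This is because representatives $a,a'$ of siblings of depth $n$ satisfy $v(a_r(x_1)-a'_r(x_1))=(n-1)\tau$. Finally, the inequality $v(\fb_w)>(2c_w+2)\,v(\fa_w)$ is equivalent to
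\begin{equation}\label{eq:flow}
\frac12+\sum_{w'\text{ child of }w}\psi_{w'}\;>\;\psi_w .
\end{equation}

\emph{The point $y$ is not in $Y$.} Otherwise, Lemma \ref{lem:curve} applied to the graph gives $\gamma\in\kk((t))^r$ with $v(f)<v(g)$ for each of our cameras $(f:g)$. The first $r$ cameras give \eqref{eq:base}. Since $v(f_w)\ge v(\fa_w)$, the others give \eqref{eq:flow} for all $w$. Suppose that $\psi_w>1/2$. By \eqref{eq:flow}, some child $w'$ has $\psi_{w'}>0$. Then this child is unique and $\psi_w=1$, so \eqref{eq:flow} gives $\psi_{w'}>1/2$. Starting at depth $1$, we obtain an infinite descending path in a finite tree, which is absurd.

\emph{Small sets of views do not detect this.} Let $A$ have fewer elements than the tree has leaves. Then there is a leaf $a$ none of whose cameras is in $A$. The arc $\gamma=a$ satisfies \eqref{eq:base}. It has $\psi_w=1$ on the path from the root to $a$, and $\psi_w=0$ elsewhere. So \eqref{eq:flow} holds at every vertex other than the leaf $a$. As $v(f_w)=v(\fa_w)<\infty$, all cameras are defined along $a$, and those in $A$ tend to $(1:0)$. Therefore $y_A\in Y_A$.
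\end{proof}

\begin{remark}
The same proof works with each $(f:g)$ replaced by $(f:g:x_1f)$. So the lower bound also holds for cameras $\PP^3\dashrightarrow\PP^2$. Moreover, $D(Y)\le\delta^r$ by (F2), as in \cite{CCM}. Hence, for $r\ge2$ and large $D$, there are varieties as in Setup \ref{setup:D} with $h(Y)\ge\exp(c_rD)$, where $c_r>0$.
\end{remark}

\subsection{The scheme structure can need all the views}

\begin{proposition}\label{prop:scheme}
For all $r\ge2$ and $p\ge3$, there are $p$ quadratic cameras $\PP^r\dashrightarrow\PP^{r-1}$ such that $J_{p-1}$ and $J$ define different subschemes of $\PP$. For $r=2$, all multidegrees of $Y$ are at most $2$.
\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_p\in\kk$ be distinct, with indices taken modulo $p$, and put
\[
\GG_i=\big((x_1-a_ix_0)(x_1-a_{i+1}x_0):x_0x_2:\cdots:x_0x_r\big).
\]
With $x_0=1$, the affine coordinates of the image are $u_{i,j}=x_{j+1}\phi_i$, where
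\[
(a_i-a_{i+1})\,\phi_i=\frac1{x_1-a_i}-\frac1{x_1-a_{i+1}}.
\]
These $p$ differences add up to zero, and any $p-1$ of them are linearly independent. Scaling $x_2,\ldots,x_r$ shows that the affine part of every $Y_A$ is a cone. For $|A|<p$ no nonzero linear form vanishes on this cone, so its ideal lies in the square of the maximal ideal of the origin. The same then holds for $J_{p-1}$ on this chart. However, the linear form $\sum_i(a_i-a_{i+1})u_{i,1}$ vanishes on $Y$.

If $r=2$ and $i\ne j$, then $u_{i,1}/u_{j,1}$ is a nonconstant function of $x_1$ of degree at most $2$. Since $x_2=u_{i,1}/\phi_i$, we get $[\kk(x_1,x_2):\kk(u_{i,1},u_{j,1})]\le2$. This bounds the multidegrees.
\end{proof}

\section{Real cameras and noisy images}\label{sec:real}

In applications the world points are real, they may be confined to a region, and the image points are only known approximately.

\begin{setup}\label{setup:real}
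Let $S\subset\PP^r(\RR)$ be semialgebraic, and let $\GG_1,\ldots,\GG_p$ be cameras given by real forms of degree at most $\delta$. A camera is \emph{defined} at $x$ if its forms do not all vanish there. We assume that all the cameras are defined at some common point of $S$. For $y\in\PP(\RR)$, the \emph{optimal reprojection error} of the views in $A$ is
\[
E_A(y)=\inf_x\,\max_{i\in A}\,\dist\big(\GG_i(x),y_i\big).
\]
Here $\dist$ is the standard metric, and $x$ runs over the points of $S$ where the cameras in $A$ are defined. We put $E=E_{\{1,\ldots,p\}}$.
\end{setup}

For pinhole cameras and points in front of them, the Euclidean image error is quasiconvex, and four views determine its optimum, see e.g.\ \cite{ZC}. No convexity is available in our setting.

\begin{theorem}\label{thm:real}
Assume Setup \ref{setup:real}. There are an integer $h$, depending only on $S$ and $\delta$, and a constant $C$, depending also on the cameras, such that
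\[
E(y)\;\le\;C\max_{|A|\le h}E_A(y)\qquad\text{for all }y\in\PP(\RR).
\]
In particular, membership in the Euclidean closure of $\GG(S)$ can be tested on $h$ views at a time.
\end{theorem}

We replace arcs by sequences. Fix a nonprincipal ultrafilter on $\NN$. Limits and the words ``almost all $n$'' refer to this ultrafilter. The following expansion is standard.

\begin{lemma}\label{lem:expand}
Let $(\xi_n)$ be a sequence in $\RR^N$. There are $\lambda_1,\ldots,\lambda_N\in\RR^N$ and numbers $c_{l,n}>0$ such that $\xi_n=\sum_lc_{l,n}\lambda_l$ for almost all $n$, and $c_{l+1,n}/c_{l,n}\to0$.
\end{lemma}

\begin{proof}
If $\xi_n\ne0$ for almost all $n$, put $\lambda_1=\lim\xi_n/\|\xi_n\|$ and $c_{1,n}=\langle\xi_n,\lambda_1\rangle$. Repeat with $\xi_n-c_{1,n}\lambda_1\in\lambda_1^\perp$, which has norm $o(c_{1,n})$. Once the remainder is zero for almost all $n$, complete the list with zero vectors and sufficiently small coefficients.
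\end{proof}

\begin{proposition}\label{prop:sequences}
Let $S\subset\RR^a$ be semialgebraic, and let $W$ be a finite-dimensional space of polynomials in $(x,b)\in\RR^a\times\RR^{a'}$. There is an integer $h=h(S,W)$ with the following property.

Let $(b_n)$ be a sequence in $\RR^{a'}$, and let $(F_\alpha,G_\alpha)$ be finitely many pairs of elements of $W$. Suppose that for each set of at most $h$ indices there are $x_n\in S$ such that, for these indices, $F_\alpha(x_n,b_n)\ne0$ for almost all $n$ and $(G_\alpha/F_\alpha)(x_n,b_n)\to0$. Then, for every $\eta>0$ and almost all $n$, there is $x\in S$ with $|G_\alpha(x,b_n)|<\eta\,|F_\alpha(x,b_n)|$ for all $\alpha$.
\end{proposition}

\begin{proof}
Let $N=\dim W$, and let $\ev_{(x,b)}\in W^*$ denote evaluation. For $\lambda\in(W^*)^N$, let $\Theta(\lambda,\epsilon,b)$ be the statement
\[
\text{there are }x\in S\text{ and }c_1,\ldots,c_N>0\text{ with }c_{l+1}\le\epsilon c_l\text{ and }\ev_{(x,b)}=\sum_lc_l\lambda_l .
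\]
Let $\Sigma$ be the set of $\lambda$ such that, for every $\epsilon>0$, $\Theta(\lambda,\epsilon,b_n)$ holds for almost all $n$. Consider the order conditions
\begin{equation}\label{eq:cond3}
\ord\sum_l\lambda_l(F_\alpha)\,t^l\;<\;\ord\sum_l\lambda_l(G_\alpha)\,t^l
\end{equation}
on $(W^*)^N$, with level $\infty$. Their tests are $1$ and linear forms. Lemma \ref{lem:expand}, applied to $\ev_{(x_n,b_n)}$, shows that every set of at most $h$ of these conditions has a solution in $\Sigma$. A solution in $\Sigma$ of all of them gives the conclusion, by taking $\epsilon$ small. So it suffices to bound the Helly number of the conditions \eqref{eq:cond3} on $\Sigma$ in terms of $S$ and $W$.

We claim that $\Sigma$ belongs to a semialgebraic family that depends only on $S$ and $W$. This is an instance of the definability of types over $\RR$ \cite{MS}, and it can be seen directly. By the Tarski--Seidenberg theorem, $\Theta$ is a Boolean combination of sign conditions on finitely many polynomials $P(\lambda,\epsilon,b)$. All the $P(\lambda,\epsilon,\cdot)$ lie in a fixed finite-dimensional space $W'$. Lemma \ref{lem:expand}, applied to $\ev_{b_n}\in(W')^*$, gives vectors $\mu=(\mu_l)$. For almost all $n$, the sign of $P(\lambda,\epsilon,b_n)$ is that of the first nonzero number $\mu_l(P(\lambda,\epsilon,\cdot))$, or zero if there is none. So $\Sigma$ is defined by a fixed first-order formula with parameter $\mu$, which proves the claim.

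The sets $\Sigma\cap\Lambda$, for linear subspaces $\Lambda\subset(W^*)^N$, then also belong to a fixed semialgebraic family. By analytic cell decomposition \cite{DM}, each is a union of at most $B=B(S,W)$ connected real analytic manifolds. These are irreducible in the Zariski topology.

We show by induction on $s=\dim\Lambda$ that, if the conditions have no common solution in $\Sigma\cap\Lambda$, then some set of at most $B+\cdots+B^{s+1}$ of them has none. For each of the at most $B$ irreducible pieces $Z$, some condition satisfies Lemma \ref{lem:dichotomy}(ii), with a test $P$. We select this condition. If $P=1$, it has no solution in $Z$. Otherwise its solutions in $Z$ lie in the proper subspace $\Lambda\cap V(P)$, and we also select the conditions given by induction for that subspace. This completes the induction, and $h=B+\cdots+B^{N^2+1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
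Replace $S$ by its preimage in the unit sphere of $\RR^{r+1}$. Let $W$ be the space of polynomials of degree at most $2\delta+1$ in $x\in\RR^{r+1}$ and $b=(z,\rho)\in\RR^{r+1}\times\RR$, and let $h=h(S,W)$. If no constant $C$ exists, there are points $y_n$ with
\[
\rho_n:=E(y_n)>n\max_{|A|\le h}E_A(y_n).
\]
Let $y=\lim y_n$. In affine coordinates centered at $y$, write $u_\alpha=g_\alpha/f_\alpha$ for the components of $\GG$ and $y_{n,\alpha}$ for those of $y_n$. Near $y$, the metric is bi-Lipschitz equivalent to the coordinate distance.

Suppose first that $\lim\rho_n>0$. The functions $E_A$ are continuous, so $E(y)>0$ and $E_A(y)=0$ for $|A|\le h$. Proposition \ref{prop:sequences}, with $(F_\alpha,G_\alpha)=(f_\alpha,g_\alpha)$, gives $E(y)=0$. This is a contradiction.

Suppose now that $\rho_n\to0$. Choose $z_n\in S$ at which all cameras are defined and have error at most $2\rho_n$ with respect to $y_n$. The limits $\kappa_\alpha=\lim(y_{n,\alpha}-u_\alpha(z_n))/\rho_n$ are finite. Put $b_n=(z_n,\rho_n)$ and
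\[
F_\alpha=\rho f_\alpha(x)f_\alpha(z),\qquad G_\alpha=g_\alpha(x)f_\alpha(z)-g_\alpha(z)f_\alpha(x)-\kappa_\alpha F_\alpha .
\]
Then
\[
\frac{G_\alpha}{F_\alpha}(x,b_n)=\frac{u_\alpha(x)-y_{n,\alpha}}{\rho_n}+o(1),
\]
where the last term does not depend on $x$. Since $E_A(y_n)<\rho_n/n$ for $|A|\le h$, the hypothesis of Proposition \ref{prop:sequences} holds. So, for each $\eta>0$ and almost all $n$, some $x\in S$ has $f_\alpha(x)\neq0$ and $|u_\alpha(x)-y_{n,\alpha}|<2\eta\rho_n$ for all $\alpha$. For small $\eta$ this gives $E(y_n)<\rho_n$, again a contradiction.
\end{proof}

As a consequence, the failure in Proposition \ref{prop:scheme} is bounded up to integral closure.

\begin{corollary}
Assume Setup \ref{setup:cam} with $\kk=\CC$. There are integers $h$ and $e$, depending only on $r$ and $\delta$, such that the ideal sheaf of $J^e$ on $\PP$ lies in the integral closure of the ideal sheaf of $J_h$.
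\end{corollary}

\begin{proof}
Embed each $\PP^{m_i}(\CC)$ in a real projective space of Hermitian matrices by $v\mapsto vv^*$. The cameras become real cameras of degree at most $2\delta$ on $\PP^{2r+1}(\RR)$. Theorem \ref{thm:real} then gives $\dist(y,Y)\le C\max_{|A|\le h}\dist(y_A,Y_A)$.

By \cite{JKS}, an irreducible variety $Z\subset\CC^n$ of degree $d$ admits finitely many polynomials $g_j$ vanishing on $Z$ with $\dist(\cdot,Z)^d\le C'\max_j|g_j|$. On standard affine charts, the $Y_A$ with $|A|\le h$ have degree at most $e=(h\delta)^r$, by \eqref{eq:segre} applied to $\Gamma$. So every local section of $J^e$ is locally bounded by a constant times the largest absolute value of a set of generators of $J_h$. This growth condition characterizes integral dependence \cite{LT}.
\end{proof}

\section{Applications and interpretation}\label{sec:app}

Theorem \ref{thm:general} turns any estimate for multidegrees into a statement about equations. This applies to the formulas of \cite{CCM} for finite base loci, for perfect ideals of height two, for Gorenstein ideals of height three, and for monomial maps.

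It also allows the world to be any irreducible variety $X\subset\PP^N$. Suppose that the cameras are given on $X$ by forms of degree at most $\delta$, and let $s=\dim Y$. The projection formula and (F2) give $D(Y)\le\delta^s\deg X$. So the view number is bounded in terms of $\dim X$, $\deg X$ and $\delta$. This covers pictures of lines, of conics, and of constrained configurations of points, taken by rational cameras of bounded degree. No general position hypothesis on the cameras or their focal loci is needed.

Another special case is $X=\overline G$ for a connected algebraic subgroup $G\subset\mathrm{PGL}_{m+1}$, with the linear cameras $g\mapsto gz_i$. We find that, for $y,z\in(\PP^m)^p$,
\[
y\in\overline{G\cdot z}\quad\Longleftrightarrow\quad y_A\in\overline{G\cdot z_A}\ \text{ for all }|A|\le h,
\]
where $h$ is independent of $p$. This is a counterpart for orbit closures of the theorem of \cite{DS} on orbits. It holds in every characteristic, but our bound depends on the representation, whereas theirs depends only on $G$.

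\smallskip
\noindent\textbf{Future directions.}
We do not know whether the factor $\log^3(2D)$ can be removed from Theorem \ref{thm:general}. Our proof of Theorem \ref{thm:real} gives no explicit value of $h$, and we ask whether $\exp(O(\delta^r))$ views suffice there as well. Finally, the cameras of Theorem \ref{thm:lower} share many infinitely near base points. It would be useful to find the exact view numbers of the models used in practice, which we expect to be far smaller.

\begin{thebibliography}{99}

\bibitem{APT} S. Agarwal, A. Pryhuber, and R. R. Thomas, \emph{Ideals of the multiview variety}, arXiv:1812.09470.

\bibitem{AST} C. Aholt, B. Sturmfels, and R. R. Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. \textbf{65} (2013).

\bibitem{BRST} P. Breiding, F. Rydell, E. Shehu, and A. Torres, \emph{Line multiview varieties}, SIAM J. Appl. Algebra Geom. \textbf{7} (2023).

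\bibitem{Brion} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003).

\bibitem{CCM} Y. Cid-Ruiz, O. Clarke, and F. Mohammadi, \emph{A study of nonlinear multiview varieties}, arXiv:2112.06216.

\bibitem{CDG} A. Conca, E. De Negri, and E. Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra \textbf{2} (2018).

\bibitem{DF} M. Deza and P. Frankl, \emph{A Helly type theorem for hypersurfaces}, J. Combin. Theory Ser. A \textbf{45} (1987).

\bibitem{DS} M. Domokos and E. Szab\'o, \emph{Helly dimension of algebraic groups}, arXiv:0911.0404.

\bibitem{DEFM} J. Draisma, R. H. Eggermont, A. Farooq, and L. Meier, \emph{Image closure of symmetric wide-matrix varieties}, arXiv:2212.12458.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996).

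\bibitem{FJ} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{Heintz} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983).

\bibitem{JKS} S. Ji, J. Koll\'ar, and B. Shiffman, \emph{A global \L ojasiewicz inequality for algebraic varieties}, Trans. Amer. Math. Soc. \textbf{329} (1992), 813--818.

\bibitem{KKh} K. Kaveh and A. G. Khovanskii, \emph{Mixed volume and an extension of intersection theory of divisors}, Mosc. Math. J. \textbf{10} (2010).

\bibitem{KK} J. Kileel and K. Kohn, \emph{Snapshot of algebraic vision}, arXiv:2210.11443.

\bibitem{LL} T. Lehmkuhl and T. Lickteig, \emph{On the order of approximation in approximative triadic decompositions of tensors}, Theoret. Comput. Sci. \textbf{66} (1989).

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. \textbf{17} (2008).

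\bibitem{MS} D. Marker and C. Steinhorn, \emph{Definable types in o-minimal theories}, J. Symbolic Logic \textbf{59} (1994).

\bibitem{Motzkin} T. S. Motzkin, \emph{A proof of Hilbert's Nullstellensatz}, Math. Z. \textbf{63} (1955).

\bibitem{PST} J. Ponce, B. Sturmfels, and M. Trager, \emph{Congruences and concurrent lines in multi-view geometry}, arXiv:1608.05924.

\bibitem{RS} F. Rydell and I. Sundelius, \emph{Conic multiview varieties}, arXiv:2404.03063.

\bibitem{ZC} Q. Zhang and T.-J. Chin, \emph{Coresets for triangulation}, arXiv:1707.05466.

\end{thebibliography}

\end{document}
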